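\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\scO}{\mathcal{O}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}

\title{A restriction theorem for Chow stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth complex variety $X\subset\pr^N$ of dimension $n$ and a hypersurface section $D$ of degree $e$. We prove that if $X$ is Chow semistable and $\lct(X,D)\geq (n+1)/e$, then $D$ is Chow semistable, and that $D$ is Chow stable when the inequality is strict. This is an effective analogue, for projective varieties, of the restriction theorems for semistable vector bundles. It extends the criterion of Hacking and Kim-Lee from projective space to every Chow semistable manifold, with the same sharp constant.

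We then remove the stability hypothesis. If an arbitrary polarised manifold is embedded by a large power of its polarisation, all of its log canonical hypersurface sections of degree at least $n+2$ are Chow stable. Finally, we show that Chow stability of a basepoint free linear system, in the sense of Dervan-Keller, is equivalent to Chow stability of the log canonical divisors in its large multiples.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X\subset\pr^N$ be a smooth connected complex projective variety of dimension $n\geq 2$, and write $L=\scO_X(1)$. An effective cycle in $\pr^N$ is called \emph{Chow (semi)stable} if its Chow form is (semi)stable for the action of $SL(N+1,\C)$. This condition underlies Mumford's approach to moduli of projective varieties \cite{Mum77}, and by the work of Zhang and Luo it governs the existence of balanced embeddings \cite{Zha96,Luo98}. It is, however, hard to verify for a given embedding.

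For vector bundles, stability passes to subvarieties. Mehta and Ramanathan showed that a semistable bundle remains semistable on a general hypersurface section of large degree \cite{MR82}, and Bogomolov gave an effective version for stable bundles on surfaces which applies to every smooth section \cite{Bog94}. In this paper we solve the corresponding problem for the variety itself: does Chow semistability pass from $X$ to its hypersurface sections, and from which degree on? Below, $\lct(X,D)$ is the log canonical threshold of a nonzero effective divisor $D$, and we call $D$ \emph{log canonical} if the pair $(X,D)$ is. We use additive notation for line bundles.

\begin{theorem}\label{thm:restriction}
Suppose $X\subset\pr^N$ is Chow semistable, and let $D\sim_{\Q}eL$ be an effective divisor on $X$, with $e>0$. If
$$e\cdot\lct(X,D)\geq n+1,$$
then $D$ is Chow semistable in $\pr^N$. If the inequality is strict, then $D$ is Chow stable.
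\end{theorem}

In particular, every smooth or normal crossing section of degree at least $n+2$ is Chow stable. The bound involves neither $N$ nor the degree of $X$. For $X=\pr^n$ and $L=\scO(1)$ the theorem is the criterion of Hacking and Kim-Lee \cite{Hac04,KL04}, and the constant $n+1$ is already optimal in that case.

Our second result has no counterpart for vector bundles, where an unstable bundle stays unstable on general sections. It says that for sufficiently positive embeddings nothing needs to be assumed about $X$.

\begin{theorem}\label{thm:any}
Let $X$ be a projective manifold of dimension $n\geq2$, let $L$ be any ample line bundle on $X$, and fix $\eta>0$. There is an integer $k_0$ such that, for all $k\geq k_0$, every effective divisor $D\sim_{\Q}ekL$ with
$$e\cdot \lct(X,D)\geq n+1+\eta$$
is Chow stable in $\pr(H^0(X,kL)^*)$. In particular, for $k\gg0$, all log canonical hypersurface sections of $X\subset \pr(H^0(X,kL)^*)$ of degree at least $n+2$ are Chow stable.
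\end{theorem}

This applies, for instance, to the blow-up of $\pr^2$ at a point, which is itself Chow unstable for all large $k$ (see \cite{RT06}). For some manifolds no large power is needed, thanks to a theorem of Kempf \cite{Kem78}.

\begin{corollary}\label{cor:homogeneous}
Let $X$ be a rational homogeneous space or an abelian variety of dimension $n\geq 2$, embedded by a complete linear system $|L|$. Then every log canonical divisor $D\sim_\Q eL$ with $e>n+1$ is Chow stable.
\end{corollary}

For example, a log canonical hypersurface of degree $q$ in $\pr^n$ is Chow stable in the $k$th Veronese embedding for every $k<q/(n+1)$. By \cite{Zha96}, the smooth divisors shown to be stable in these results can be balanced by a projective transformation.

Theorems \ref{thm:restriction} and \ref{thm:any} both come from a comparison of Hilbert-Mumford weights. For a one-parameter subgroup $\lambda$ of $GL(N+1,\C)$, let $E_Z(\lambda)$ be the Chow weight of a cycle $Z$, normalised so that semistability means that $E_Z(\lambda)$ is always at least the mean weight of $\lambda$. Put $\|\lambda\|=n(E_H(\lambda)-E_X(\lambda))$, where $H$ is a general hyperplane section of $X$. The precise definitions are in Section \ref{sec:weights}.

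\begin{theorem}\label{thm:weight}
Let $X\subset\pr^N$ be any projective manifold of dimension $n\geq 2$, and let $D\sim_\Q eL$ be an effective divisor, with $e>0$. For every $\lambda$ we have $\|\lambda\|\geq0$ and
$$E_D(\lambda)\ \geq\ E_X(\lambda)+\frac1n\left(1-\frac{n+1}{e\cdot\lct(X,D)}\right)\|\lambda\|.$$
\end{theorem}

This inequality is sharp on every $X$, see Remark \ref{rem:sharp}.

Our last result concerns the Chow stability of a linear system, which Dervan and Keller introduced in connection with Donaldson's J-flow \cite{DK19}. Their definition tests each one-parameter subgroup against a general divisor, which is allowed to depend on the subgroup. It therefore does not assert the stability of any particular divisor. We show that it does so after passing to a multiple.

\begin{theorem}\label{thm:systems}
Let $X\subset \pr^N$ be a projective manifold of dimension $n\geq 2$ and let $M$ be a nontrivial basepoint free line bundle on $X$. The following are equivalent.
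\begin{itemize}
\item[(i)] The linear system $|M|$ is Chow stable.
\item[(ii)] For some $q\geq1$, some member of $|qM|$ is Chow stable.
\item[(iii)] There is a constant $C$ such that, for all $q\geq 1$, every $D\in|qM|$ with $q\cdot\lct(X,D)\geq C$ is Chow stable.
\end{itemize}
\end{theorem}

\subsection{Singularities and stability of hypersurfaces}
Mumford proved that smooth hypersurfaces of degree at least three in projective space are stable, using the discriminant \cite[Proposition 4.2]{MFK94}. Hacking and Kim-Lee observed that the log canonical threshold gives a criterion which also covers singular hypersurfaces \cite{Hac04,KL04}. In higher codimension, Lee gave a criterion in terms of the log canonical threshold of the Chow divisor in the Grassmannian \cite{Lee08}, and the stability of complete intersections in projective space was studied by Sano and Benoist \cite{San04,Ben14}. Donaldson's theorem \cite{Don01} gives Chow stability of constant scalar curvature manifolds with discrete automorphism group, but only after the manifold is fixed and the embedding is made sufficiently positive.

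In the criteria of \cite{Hac04,KL04,Lee08} the group acts on the variety containing the divisor. On projective space, a one-parameter subgroup determines a single weighted blow-up, whose discrepancy is read off from the weights. In our situation the subgroup moves $X$, and the limit of $X$ may be reducible and non-reduced. Several valuations then appear, and their discrepancies are not determined by the weights.

\subsection{The method}
We encode these valuations as the points in which $X$ meets a generic linear space, defined over a field of Puiseux series and translated by $\lambda$. Each point carries a Jacobian determinant. Differentiating with respect to the coefficients of the linear space shows that this Jacobian controls the order of vanishing of $D$ at the point. A generalised Wronskian then bounds the product of all the Jacobians in terms of the Chow weight of $X$. The use of Chow and Hilbert weights over valued fields is familiar from Diophantine approximation, see \cite{FW94,EF02}. The quantity $\|\lambda\|$ is, up to normalisation, Dervan's minimum norm \cite{Der16}, or the functional $I-J$ of \cite{BHJ17}.

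Theorem \ref{thm:any} needs one more ingredient, namely that the instability of $X$ is small compared with $\|\lambda\|$ when $k$ is large. We obtain this by applying a theorem of Dervan-Keller \cite{DK19} to $X\times\pr^m$ for large $m$.

\subsection{Organisation of the paper}
In Section \ref{sec:weights} we express the Chow weights of $X$ and of its divisors through a generic linear section. Section \ref{sec:inequality} contains the two estimates for the Jacobians (Propositions \ref{prop:local} and \ref{prop:global}) and the proof of Theorem \ref{thm:weight}. In Section \ref{sec:stability} we deduce the stability results.

\section{Chow weights of divisors}\label{sec:weights}

\subsection{The Hilbert-Mumford criterion}
Let $V=H^0(\pr^N,\scO(1))$. We describe a one-parameter subgroup $\lambda$ by a basis $x_0,\dots,x_N$ of $V$ together with integer weights $\lambda_0,\dots,\lambda_N$. We write $\bar\lambda$, $\lambda_{\max}$ and $\lambda_{\min}$ for the mean, the maximum and the minimum of the weights, and call $\lambda$ \emph{nontrivial} if $\lambda_{\max}>\lambda_{\min}$.

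Let $Z\subset\pr^N$ be a variety of dimension $r$. Its Chow form $R_Z$ is the irreducible polynomial on $V^{r+1}$ which vanishes exactly at the tuples of linear forms with a common zero on $Z$. It is unique up to a constant and has degree $\deg Z$ in each argument \cite[Chapter 3]{GKZ94}. The definition extends multiplicatively to effective $r$-cycles. Take indeterminates $t$ and $a_{ji}$, and set
\begin{equation}\label{eq:h}
h_j=\sum_{i=0}^N a_{ji}\,t^{-\lambda_i}x_i,\qquad j=0,1,2,\dots
\end{equation}

\begin{definition}
The \emph{Chow weight} of a nonzero effective $r$-cycle $Z$, and its normalisation, are
$$w_Z(\lambda)=-\ord_t R_Z(h_0,\dots,h_r),\qquad E_Z(\lambda)=\frac{w_Z(\lambda)}{(r+1)\deg Z}.$$
\end{definition}

Any $r+1$ distinct forms $h_j$ give the same value. The weight $w_Z$ is additive in $Z$, so $E_{Z+Z'}$ is the mean of $E_Z$ and $E_{Z'}$ weighted by the degrees, and $E_{qZ}=E_Z$. If $a_{ji}$ is given weight $\lambda_i$, then $w_Z(\lambda)$ is the largest weight of a monomial of $R_Z$, written in the basis $x_i$. Adding a constant to all the $\lambda_i$ adds the same constant to $E_Z(\lambda)$. The Hilbert-Mumford criterion \cite[Theorem 2.1]{MFK94} therefore takes the following form: $Z$ is Chow semistable if and only if
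$$E_Z(\lambda)\geq\bar\lambda$$
for all $\lambda$, and Chow stable if and only if the inequality is strict for all nontrivial $\lambda$.

We will also use Mumford's description of $w_Z$ by Hilbert weights. Let $Z$ be a variety with homogeneous coordinate ring $S=\bigoplus S_j$. Let $F^\mu S_j$ be the span of the monomials of degree $j$ in the $x_i$ of weight at least $\mu$, and put
$$s_Z(j)=\sum_\mu\mu\dim\left(F^\mu S_j/F^{\mu+1}S_j\right).$$
This is the largest total weight of a monomial basis of $S_j$.

\begin{theorem}[{\cite[Proposition 2.11]{Mum77}}, see also \cite{EF02}]\label{thm:mumford}
For a variety $Z$ of dimension $r$ one has
$$s_Z(j)=w_Z(\lambda)\frac{j^{r+1}}{(r+1)!}+O(j^r).$$
In particular $E_Z(\lambda)=\lim_{j\to\infty} s_Z(j)/(j\dim S_j)$.
\end{theorem}

\subsection{Generic linear sections}\label{sec:points}
From now until the end of Section \ref{sec:inequality}, we fix a projective manifold $X\subset\pr^N$ of dimension $n\geq 2$ and degree $d$, and a one-parameter subgroup $\lambda$. We often omit $\lambda$ from the notation.

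Let $\kappa$ be an algebraic closure of $\C(a_{ji}:0\leq j\leq n,\ 0\leq i\leq N)$, and let $K$ be the field of Puiseux series in $t$ over $\kappa$. It is algebraically closed. We denote by $\nu=\ord_t$ its valuation and by $O$ its valuation ring. The derivation $\partial/\partial a_{ji}$ extends uniquely to $\kappa$, and then to $K$ by acting on coefficients. The extension kills $\C$ and $t$, and satisfies
\begin{equation}\label{eq:derivation}
\nu\left(\frac{\partial f}{\partial a_{ji}}\right)\geq\nu(f)\qquad\text{for all }f\in K.
\end{equation}

Consider the incidence variety
$$\mathcal I=\{(x,\ell_1,\dots,\ell_n)\in X\times V^n:\ \ell_1(x)=\dots=\ell_n(x)=0\}.$$
It is a vector bundle over $X$, and the projection $\mathcal I\to V^n$ is proper and generically finite of degree $d$. The coefficients in \eqref{eq:h} are algebraically independent over $\C$, so $(h_1,\dots,h_n)$ is a geometric generic point of $V^n$. Hence
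$$P=\{p\in X(K):\ h_1(p)=\dots=h_n(p)=0\}$$
consists of $d$ distinct points. Each of them lies over the generic point of $X$, and so defines an embedding $\C(X)\to K$, written $f\mapsto f(p)$.

By properness, each $p\in P$ extends to a morphism $\operatorname{Spec}O\to X$. We call the image of the closed point the \emph{centre} of $p$. It is a point of $X$ which need not be closed. For an effective divisor $D$ with local equation $f$ at the centre, we put
$$\nu_p(D)=\nu(f(p))\geq0.$$
This vanishes exactly when $D$ does not contain the centre of $p$.

Fix a general $g\in V$, so that $H=X\cap\{g=0\}$ is a smooth irreducible divisor containing none of the centres. We normalise the coordinates of each $p\in P$ by $g(p)=1$. Then all $x_i(p)$ lie in $O$ and at least one is a unit. Set
\begin{equation}\label{eq:phi}
\varphi(p)=\max_i\big(\lambda_i-\nu(x_i(p))\big),\qquad\text{so that }\ \lambda_{\min}\leq\varphi(p)\leq\lambda_{\max}.
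\end{equation}

\begin{lemma}\label{lem:poisson}
We have $\nu(h_0(p))=-\varphi(p)$ for all $p\in P$, and
$$w_X=w_H+\sum_{p\in P}\varphi(p).$$
\end{lemma}

\begin{proof}
Let $\kappa'\subset\kappa$ be the algebraic closure of $\C(a_{ji}:j\geq1)$. The Puiseux series over $\kappa'$ form an algebraically closed field containing the coefficients of $h_1,\dots,h_n$, so this field contains the $x_i(p)$. The $a_{0i}$ are algebraically independent over $\kappa'$. Thus there is no cancellation between leading terms in $h_0(p)=\sum a_{0i}t^{-\lambda_i}x_i(p)$, which gives the first claim.

As a function of $\ell\in V\otimes K$, the form $R_X(\ell,h_1,\dots,h_n)$ has degree $d$ and vanishes exactly on the $d$ hyperplanes $\ell(p)=0$. Since $g(p)=1$, we obtain
$$R_X(\ell,h_1,\dots,h_n)=R_X(g,h_1,\dots,h_n)\prod_{p\in P}\ell(p).$$
The polynomials $R_X(g,\cdot)$ and $R_H$ on $V^n$ have the same zeros and the same degree, so they agree up to a nonzero complex constant. Now put $\ell=h_0$ and apply $\nu$.
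\end{proof}

\subsection{Linear systems}
The same points measure how the Chow weight varies in a linear system.

\begin{lemma}\label{lem:divisors}
If $D$ and $D'$ are linearly equivalent nonzero effective divisors on $X$, then
$$w_D+\sum_{p\in P}\nu_p(D)=w_{D'}+\sum_{p\in P}\nu_p(D').$$
\end{lemma}

\begin{proof}
Choose $f\in\C(X)$ with divisor $D-D'$ and pull it back to $\mathcal I$. Its norm is a rational function on $V^n$, whose divisor is the pushforward of the divisor of $f$ \cite[Proposition 1.4]{Ful98}. For a prime divisor $\Gamma\subset X$, the preimage of $\Gamma$ in $\mathcal I$ maps birationally onto $\{R_\Gamma=0\}$, because $n$ general hyperplanes through a point of $\Gamma$ have no other common point on $\Gamma$. So the norm of $f$ is $R_D/R_{D'}$, up to a nonzero complex constant. Its value at $(h_1,\dots,h_n)$ is $\prod_p f(p)$, and applying $\nu$ gives the result.
\end{proof}

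Let $M$ be a nontrivial basepoint free line bundle on $X$. A general member of $|M|$ contains none of the finitely many centres. By Lemma \ref{lem:divisors}, all members with this property have the same normalised weight, which we denote by $E_{|M|}$. For an arbitrary $D\in|M|$ the lemma gives
\begin{equation}\label{eq:drop}
E_D=E_{|M|}-\frac{1}{n\deg D}\sum_{p\in P}\nu_p(D).
\end{equation}
In particular $E_{|M|}$ is the maximum of $E_D$ over $D\in|M|$. Taking multiples of a divisor which avoids the centres, we see that
\begin{equation}\label{eq:multiple}
E_{|qM|}=E_{|M|}\qquad\text{for all }q\geq1.
\end{equation}

\begin{definition}[{\cite[Section 4]{DK19}}]
The linear system $|M|$ is \emph{Chow stable} if $E_{|M|}(\lambda)>\bar\lambda$ for all nontrivial $\lambda$.
\end{definition}

As in the introduction, we put $\|\lambda\|=n(E_{|L|}-E_X)$. Since $E_{|L|}=E_H$, Lemma \ref{lem:poisson} says that $(n+1)dE_X=ndE_{|L|}+\sum\varphi(p)$, that is,
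\begin{equation}\label{eq:norm}
\|\lambda\|=E_X-\frac1d\sum_{p\in P}\varphi(p).
\end{equation}

\section{The weight inequality}\label{sec:inequality}

In view of \eqref{eq:drop}, our task is to bound $\sum\nu_p(D)$ by a multiple of $\|\lambda\|$. For each $p\in P$, choose a Zariski open neighbourhood of its centre in $X\setminus H$, and \'etale coordinates $y_1,\dots,y_n$ on it, defined over $\C$. Set
$$\Delta_p=\det\left(\frac{\partial(h_j/g)}{\partial y_l}(p)\right)_{1\leq j,l\leq n},\qquad A(p)=-\nu(\Delta_p)-n\varphi(p).$$
We have $\Delta_p\neq0$, as a generic linear section is transverse. The number $A(p)$ will play the role of a log discrepancy.

\subsection{The local estimate}

\begin{proposition}\label{prop:local}
For every nonzero effective divisor $D$ on $X$ and every $p\in P$,
$$\lct(X,D)\,\nu_p(D)\leq A(p).$$
In particular $A(p)\geq0$.
\end{proposition}

\begin{proof}
Choose an index $i$ at which the maximum in \eqref{eq:phi} is attained. For $1\leq l\leq n$, define a $\C$-derivation $\xi_l:\C(X)\to K$ by
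$$\xi_l(f)=\frac{\partial}{\partial a_{li}}\big(f(p)\big).$$
By \eqref{eq:derivation},
\begin{equation}\label{eq:xi}
\nu(\xi_l(f))\geq\nu(f(p))\qquad\text{for all }f\in\C(X).
\end{equation}
Applying $\partial/\partial a_{li}$ to the equation $h_j(p)=0$ and using the chain rule, we get
$$\sum_{s=1}^n\frac{\partial(h_j/g)}{\partial y_s}(p)\,\xi_l(y_s)=-\delta_{jl}\,t^{-\lambda_i}x_i(p),\qquad 1\leq j,l\leq n.$$
We take determinants. Since $\nu(t^{-\lambda_i}x_i(p))=-\varphi(p)$, this gives
\begin{equation}\label{eq:A}
\nu\big(\det(\xi_l(y_s))\big)=-\nu(\Delta_p)-n\varphi(p)=A(p).
\end{equation}

Let $\pi:Y\to X$ be a log resolution of $(X,D)$. The point $p$ lifts to $Y$ and has a centre there. Near this centre, choose \'etale coordinates $z_1,\dots,z_n$ such that the Jacobian $\det(\partial y/\partial z)$ and a local equation of $\pi^*D$ are units times the monomials $\prod z_s^{k_s}$ and $\prod z_s^{m_s}$ respectively. All the $\nu(z_s(p))$ are nonnegative. By the definition of the log canonical threshold, $\lct(X,D)\,m_s\leq k_s+1$ for all $s$. By \eqref{eq:xi},
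$$\nu\big(\det(\xi_l(z_s))\big)\geq\sum_s\nu(z_s(p)).$$
Now $\det(\xi_l(y_s))=\det(\partial y/\partial z)(p)\cdot\det(\xi_l(z_s))$, so \eqref{eq:A} gives
\begin{align*}
A(p)&\geq\sum_s(k_s+1)\,\nu(z_s(p))\\
&\geq\lct(X,D)\sum_s m_s\,\nu(z_s(p))=\lct(X,D)\,\nu_p(D).\qedhere
\end{align*}
\end{proof}

\subsection{The global estimate}
We next bound the sum of the numbers $A(p)$.

\begin{proposition}\label{prop:global}
We have
$$\frac1d\sum_{p\in P}A(p)\leq(n+1)\|\lambda\|.$$
\end{proposition}

\begin{proof}
By \eqref{eq:norm} and the definition of $A(p)$, the claim is equivalent to
\begin{equation}\label{eq:goal}
w_X\geq\sum_{p\in P}\big(\varphi(p)-\nu(\Delta_p)\big).
\end{equation}
We will compute the valuation of a determinant, and then bound it from below using Theorem \ref{thm:mumford}.

Let $S$ be the homogeneous coordinate ring of $X$. Let $\Lambda_j\subset S_j\otimes K$ be the $O$-module spanned by the monomials of degree $j$ in $t^{-\lambda_0}x_0,\dots,t^{-\lambda_N}x_N$. Then $\Lambda_j\Lambda_{j'}\subset\Lambda_{j+j'}$ and $h_0,\dots,h_n\in\Lambda_1$. For each $p\in P$ choose $b_p\in S_{d-1}\otimes K$ which vanishes on $P\setminus\{p\}$ but not at $p$; a product of linear forms will do. After multiplying by a power of $t$, we may assume $b_p\in\Lambda_{d-1}$.

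Let $q$ be a large integer and put $j=q+d-1$. For $p\in P$ and $\alpha\in\mathbb N^n$ with $|\alpha|\leq q$, set
$$\sigma_{\alpha,p}=h_0^{\,q-|\alpha|}h_1^{\alpha_1}\cdots h_n^{\alpha_n}\,b_p\ \in\Lambda_j.$$
There are $m=d\binom{q+n}{n}$ of these elements. Define a $K$-linear map $T:S_j\otimes K\to K^m$ by taking Taylor coefficients at the points of $P$:
$$T(\sigma)=\left(\frac1{\beta!}\frac{\partial^{\beta}(\sigma/g^j)}{\partial y^\beta}(p')\right)_{|\beta|\leq q,\ p'\in P}.$$
Here $y$ denotes the coordinates chosen at the centre of $p'$. Let $W$ be the determinant of the $m\times m$ matrix with rows $T(\sigma_{\alpha,p})$.

We first compute $\nu(W)$. The forms $h_1,\dots,h_n$ vanish on $P$, so the $(\beta,p')$ entry of $T(\sigma_{\alpha,p})$ is zero when $|\beta|<|\alpha|$. When $|\beta|=|\alpha|$ it is a multiple of $b_p(p')$, and so is zero unless $p'=p$. Thus $W$ is, up to sign, the product of the determinants of square blocks indexed by $p\in P$ and $u=|\alpha|\in\{0,\dots,q\}$. The block for $(p,u)$ is $h_0(p)^{q-u}b_p(p)$ times the $u$th symmetric power of the matrix defining $\Delta_p$. This symmetric power has size $\binom{u+n-1}{n-1}$, and its determinant is $\Delta_p$ raised to the power $\binom{u+n-1}{n}$. We have
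$$\sum_{u=0}^q\binom{u+n-1}{n}=\sum_{u=0}^q(q-u)\binom{u+n-1}{n-1}=\binom{q+n}{n+1},$$
and therefore
$$W=\pm\prod_{p\in P}\big(h_0(p)\Delta_p\big)^{\binom{q+n}{n+1}}\,b_p(p)^{\binom{q+n}{n}}.$$
In particular $W\neq0$, so $m\leq \dim S_j$. The $b_p$ do not depend on $q$, so Lemma \ref{lem:poisson} gives
\begin{equation}\label{eq:exact}
\nu(W)=\frac{j^{n+1}}{(n+1)!}\sum_{p\in P}\big(\nu(\Delta_p)-\varphi(p)\big)+O(j^n).
\end{equation}

We now bound $\nu(W)$ from below. Choose a basis $(f_i)$ of $S_j$ compatible with the filtration $F^\mu S_j$, with weights $\mu_i$, so that $\sum\mu_i=s_X(j)$. A monomial of weight $\mu$ is a $\C$-linear combination of those $f_i$ with $\mu_i\geq\mu$. Hence $\Lambda_j$ is contained in the $O$-span of the elements $t^{-\mu_i}f_i$. Moreover $T(f_i)\in O^m$, because the function $f_i/g^j$ and all its derivatives in the \'etale coordinates are defined over $\C$ and regular at the relevant centre. Expanding $W$ by multilinearity, we obtain
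$$\nu(W)\geq-\max_{|I|=m}\ \sum_{i\in I}\mu_i.$$
Both $m$ and $\dim S_j$ equal $dj^n/n!+O(j^{n-1})$. So each index set $I$ omits only $O(j^{n-1})$ of the $\mu_i$, and these satisfy $|\mu_i|\leq j\max_l|\lambda_l|$. By Theorem \ref{thm:mumford},
\begin{equation}\label{eq:lower}
\nu(W)\geq-s_X(j)+O(j^n)=-\frac{j^{n+1}}{(n+1)!}\,w_X+O(j^n).
\end{equation}
Comparing \eqref{eq:exact} with \eqref{eq:lower} as $j\to\infty$ proves \eqref{eq:goal}.
\end{proof}

Combining the two propositions with \eqref{eq:drop} gives the following.

\begin{corollary}\label{cor:general}
We have $\|\lambda\|\geq0$. If $M$ is nontrivial and basepoint free, then for every $D\in|M|$,
$$0\leq E_{|M|}-E_D\leq\frac{n+1}{n}\cdot\frac{d}{\lct(X,D)\deg D}\,\|\lambda\|.$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Replacing $D$ by a multiple changes neither $E_D$ nor $e\cdot\lct(X,D)$. So we may assume that $e$ is an integer and $D\in|eL|$. Then $\deg D=ed$, and by \eqref{eq:multiple},
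$$E_{|eL|}=E_{|L|}=E_X+\frac1n\|\lambda\|.$$
The result follows from Corollary \ref{cor:general} with $M=eL$.
\end{proof}

\begin{remark}\label{rem:sharp}
Equality occurs in Theorem \ref{thm:weight} on every $X$ and for every integer $e\geq1$. Let $D=H_1+\dots+H_e$ be a sum of general hyperplane sections, so that $\lct(X,D)=1$. Choose the basis so that $x_N$ cuts out $H_1$, and take the weights $(0,\dots,0,1)$. Theorem \ref{thm:mumford} gives $E_Z=1/(r+1)$ for a variety $Z$ of dimension $r$ on which $x_N$ is not identically zero, and $E_{H_1}=0$. Hence $E_X=\|\lambda\|=1/(n+1)$, and both sides of the inequality equal $(e-1)/(en)$.
\end{remark}

\section{Stability of hypersurface sections}\label{sec:stability}

\subsection{Chow semistable manifolds}
To obtain stability rather than semistability, we need to understand when the norm vanishes.

\begin{lemma}\label{lem:zero}
Suppose $X$ is not contained in a hyperplane. If $\|\lambda\|=0$, then $E_X(\lambda)=\lambda_{\max}$.
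\end{lemma}

\begin{proof}
By Propositions \ref{prop:local} and \ref{prop:global}, $A(p)=0$ for all $p\in P$. Choose $i$ with $\lambda_i=\lambda_{\max}$. Applying Proposition \ref{prop:local} to the divisor $X\cap\{x_i=0\}$, whose log canonical threshold is positive, we find $\nu(x_i(p))=0$. Thus $\varphi(p)=\lambda_{\max}$ for all $p$, and we conclude by \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
If $e\cdot\lct(X,D)\geq n+1$, then Theorem \ref{thm:weight} and the semistability of $X$ give
$$E_D(\lambda)\geq E_X(\lambda)\geq\bar\lambda$$
for all $\lambda$. So $D$ is Chow semistable.

Suppose that $e\cdot\lct(X,D)>n+1$ and that $\lambda$ is nontrivial. If $\|\lambda\|>0$, the first inequality above is strict. If $\|\lambda\|=0$, the second one is strict by Lemma \ref{lem:zero}. The lemma applies because a variety contained in a hyperplane $\{x_N=0\}$ is destabilised by the weights $(0,\dots,0,1)$. Hence $D$ is Chow stable.
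\end{proof}

\begin{remark}
In $X=\pr^n$, a union of $e\leq n+1$ coordinate hyperplanes is log canonical. It is unstable for $e\leq n$. For $e=n+1$ it is preserved by a torus, and so is not stable. Thus neither threshold in Theorem \ref{thm:restriction} can be improved.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:homogeneous}]
Kempf proved that complex rational homogeneous spaces and abelian varieties, embedded by complete linear systems, are Chow semistable \cite[Section 5]{Kem78}. So Theorem \ref{thm:restriction} applies.
\end{proof}

\subsection{Arbitrary polarised manifolds}
We use the following result, which is proved by quantising Donaldson's J-flow.

\begin{theorem}[Dervan-Keller {\cite[Theorem 1.4]{DK19}}]\label{thm:DK}
Let $Y$ be a projective manifold of dimension $r\geq2$, with an ample line bundle $L_1$ and a very ample line bundle $L_2$. Suppose there are K\"ahler forms $\omega\in c_1(L_1)$ and $\chi\in c_1(L_2)$ and a constant $\gamma$ such that $\chi\wedge\omega^{r-1}=\gamma\,\omega^r$. Then for all $k\gg0$, the linear system $|L_2|$ is Chow stable for the embedding $Y\subset\pr(H^0(Y,kL_1)^*)$.
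\end{theorem}

When $L_2$ is a multiple of $L_1$, the equation is solved by taking $\chi$ proportional to $\omega$. For $Y=X$ the theorem then gives $E_X+\|\lambda\|/n>\bar\lambda$ in all sufficiently positive embeddings. This is not enough for us, since the coefficient of $\|\lambda\|$ in Theorem \ref{thm:weight} is less than $1/n$. We improve it by raising the dimension.

\begin{proposition}\label{prop:almost}
Let $X$ be a projective manifold of dimension $n\geq2$ with an ample line bundle $L$, and let $\varepsilon>0$. For all $k\gg0$, the embedding $X\subset\pr(H^0(X,kL)^*)$ satisfies
$$E_X(\lambda)+\varepsilon\|\lambda\|>\bar\lambda$$
for every nontrivial $\lambda$.
\end{proposition}

\begin{proof}
Choose $m\geq2$ with $1/(n+m)\leq\varepsilon$. Let $Y=X\times\pr^m$ and $L_1=L\boxtimes\scO(1)$. We apply Theorem \ref{thm:DK} with $L_2$ a very ample multiple of $L_1$. Using \eqref{eq:multiple}, we find that for all $k\gg0$ the bundle $kL_1$ is very ample and $|kL_1|$ is Chow stable for the embedding of $Y$ given by
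$$H^0(Y,kL_1)=H^0(X,kL)\otimes H^0(\pr^m,\scO(k)).$$
Fix such a $k$, and let $\lambda$ be nontrivial, given by a basis $(x_i)$ of $H^0(X,kL)$ with weights $\lambda_i$. Choose any basis $(x'_l)$ of $H^0(\pr^m,\scO(k))$, and define $\lambda'$ by giving $x_i\otimes x'_l$ the weight $\lambda_i$. Then $\lambda'$ is nontrivial and has mean weight $\bar\lambda$.

Let $Z\subset X$ and $Z'\subset\pr^m$ be subvarieties. The degree $j$ part of the coordinate ring of $Z\times Z'$ is $S_j(Z)\otimes S_j(Z')$, and the filtration induced by $\lambda'$ is $F^\mu S_j(Z)\otimes S_j(Z')$. By Theorem \ref{thm:mumford},
\begin{equation}\label{eq:product}
E_{Z\times Z'}(\lambda')=E_Z(\lambda).
\end{equation}
Take general $H\in|kL|$ and $H'\in|\scO(k)|$. The divisor
$$H\times\pr^m+X\times H'\in|kL_1|$$
contains none of the centres attached to $(Y,\lambda')$ in Section \ref{sec:points}, so it computes $E_{|kL_1|}(\lambda')$. The degrees of its two components are in the ratio $\binom{n+m-1}{n-1}:\binom{n+m-1}{n}=n:m$. Hence, by \eqref{eq:product},
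$$\bar\lambda<E_{|kL_1|}(\lambda')=\frac{nE_H(\lambda)+mE_X(\lambda)}{n+m}=E_X(\lambda)+\frac{\|\lambda\|}{n+m}.$$
As $\|\lambda\|\geq0$, this proves the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
Put
$$\varepsilon=\frac1n\left(1-\frac{n+1}{n+1+\eta}\right)>0,$$
and choose $k_0$ so that the conclusion of Proposition \ref{prop:almost} holds for $k\geq k_0$. Let $D$ be as in the statement. Applying Theorem \ref{thm:weight} to the embedding given by $kL$, we get
$$E_D(\lambda)\geq E_X(\lambda)+\varepsilon\|\lambda\|>\bar\lambda$$
for every nontrivial $\lambda$. So $D$ is Chow stable. The last assertion is the case $\eta=1$.
\end{proof}

Since a smooth Chow stable section can itself serve as the ambient manifold, the results iterate.

\begin{corollary}
Suppose that $X\subset\pr^N$ is Chow semistable, or that it is embedded by $|kL|$ with $k\geq k_0$ as in Theorem \ref{thm:any} for $\eta=1$. Let $X=X_0\supset X_1\supset\dots\supset X_c$, with $1\leq c\leq n-1$, where $X_i$ is a smooth hypersurface section of $X_{i-1}$ of degree at least $n+3-i$. Then $X_c$ is Chow stable in $\pr^N$.
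\end{corollary}

\begin{proof}
The first section $X_1$ is Chow stable by Theorem \ref{thm:restriction} or Theorem \ref{thm:any}. Each $X_{i-1}$ is connected and of dimension $n+1-i\geq2$, so we conclude by induction using Theorem \ref{thm:restriction}.
\end{proof}

\subsection{Chow stability of linear systems}
We first observe that a stable linear system is stable with a uniform margin.

\begin{lemma}\label{lem:margin}
If $|M|$ is Chow stable, there is $\varepsilon>0$ such that, for all $\lambda$,
$$E_{|M|}(\lambda)-\bar\lambda\geq\varepsilon(\lambda_{\max}-\lambda_{\min}).$$
\end{lemma}

\begin{proof}
Fix a basis of $V$. For $D\in|M|$, the function $E_D$ is a maximum of rational linear forms in $(\lambda_0,\dots,\lambda_N)$, one for each monomial of $R_D$. These forms belong to a finite list which depends only on $N$, $n$ and $\deg D$. Thus $E_{|M|}=\max_DE_D$ is the maximum of a subset of this list, and as the basis varies only finitely many functions $f:\mathbb R^{N+1}\to\mathbb R$ arise in this way.

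For each of them, $\{\lambda:f(\lambda)\leq\bar\lambda\}$ is a rational polyhedral cone. By stability its rational points are constant vectors, so it consists of constant vectors only. Hence $f(\lambda)-\bar\lambda$ is positive on the compact set $\{\lambda_{\min}=0,\ \lambda_{\max}=1\}$. This function is positively homogeneous and is unchanged by adding a constant vector to $\lambda$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
Assume (i), and let $\varepsilon$ be given by Lemma \ref{lem:margin}. Since $E_X\leq\lambda_{\max}$, equations \eqref{eq:phi} and \eqref{eq:norm} give $\|\lambda\|\leq\lambda_{\max}-\lambda_{\min}$. Put $\delta=M\cdot L^{n-1}>0$. For $D\in|qM|$, Corollary \ref{cor:general} and \eqref{eq:multiple} give
$$E_D(\lambda)-\bar\lambda\geq\left(\varepsilon-\frac{(n+1)d}{n\,\delta\,q\lct(X,D)}\right)(\lambda_{\max}-\lambda_{\min}).$$
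So (iii) holds for any $C>(n+1)d/(n\delta\varepsilon)$.

By Bertini's theorem every $|qM|$ has a smooth member, whose log canonical threshold is one. Thus (iii) implies (ii).

Finally, if $D\in|qM|$ is Chow stable, then \eqref{eq:drop} and \eqref{eq:multiple} give $E_{|M|}(\lambda)\geq E_D(\lambda)>\bar\lambda$ for all nontrivial $\lambda$. So (ii) implies (i).
\end{proof}

\begin{remark}
The examples showing that Theorems \ref{thm:restriction} and \ref{thm:weight} are sharp are sums of hyperplane sections. We have not determined the smallest degree for which Theorem \ref{thm:restriction} holds for \emph{smooth} sections, nor whether $n+2$ is optimal in Theorem \ref{thm:any}. Degree one is impossible, as a cycle contained in a hyperplane is unstable. It would be interesting to know whether there is a bound independent of the dimension in these two cases.
\end{remark}

\end{document}
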